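\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\def\R{\mathbb{R}}
\def\p{\phi}
\def\po{\phi^\circ}
\def\Div{\textup{div}\,}
\def\dist{\textup{dist}}
\def\e{\varepsilon}
\def\A{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\osc}{\operatorname{osc}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Existence and uniqueness for a crystalline Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the crystalline mean curvature flow with natural mobility, coupled with the diffusion of the latent heat that it releases. The surface tension is an arbitrary norm, and facets are free to break and to bend. The system has no comparison principle. We prove uniqueness of regular solutions in any dimension, by an integral estimate for distance functions. In the plane we prove existence up to the first singular time, by an estimate that is uniform in the anisotropy. We also show that small polyhedral crystals keep their facets for a while, in any dimension, and that a polygon growing in a uniformly undercooled melt loses them if the surface tension is weak.
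\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth of a crystal $E(t)\subset\R^N$ from its melt, as described by the Stefan problem with Gibbs--Thomson law and kinetic undercooling:
\beq\label{stefan}
\begin{cases}
V=-\p(\nu)\,(\kappa_\p+\theta) & \text{on }\pa E(t),\\
\pa_t\theta-\Delta\theta=\pa_t\chi_{E} & \text{in }\R^N\times(0,T).
\end{cases}
\eeq
Here $\nu$ and $V$ are the outer normal and the outer normal velocity, and $\theta$ is the temperature, which tends to a constant $\theta_\infty$ at infinity. The norm $\p$ is the \emph{surface tension}, and $\kappa_\p$ is the first variation of
\[
P_\p(E)=\int_{\pa E}\p(\nu)\,d\H^{N-1}.
\]
The factor $\p(\nu)$ in \eqref{stefan} is the \emph{natural mobility}, and $\pa_t\chi_E$ is the latent heat released by the moving interface. The case of main interest is the \emph{crystalline} one, in which the Wulff shape of $\p$ is a polytope. Then $\kappa_\p$ is nonlocal on the facets, while in most other directions it has no regularizing effect at all. Systems of this kind are the standard models for faceted growth, such as that of snow crystals \cite{GM,BGN}. Their characteristic feature is that the temperature is not constant along a facet, so that facets may break or bend.

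When $\theta$ is \emph{given}, the first equation is well understood. For $\theta=0$, Chambolle, Morini and Ponsiglione \cite{CMP} proved existence and uniqueness up to fattening in any dimension, by writing the law as a differential inequality for the distance function. Forcing terms that are Lipschitz continuous in space were treated in \cite{CMNP,GP}, and regular planar solutions were constructed in \cite{CN}. See \cite{survey} for a survey, \cite{GR3} for explicit solutions with bending facets, and \cite{Kim} for the planar flow with an area constraint.

When $\p$ is \emph{Euclidean}, the coupled problem is classical too. Local well-posedness is due to Radkevich \cite{Rad} and to Chen and Reitich \cite{CR}, and global weak solutions were obtained by Soner \cite{Soner}. Without kinetic undercooling, weak solutions were built by variational methods in \cite{Luck} and, for anisotropic energies, in \cite{AW,GS}. These methods do not give uniqueness.

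For the coupled problem with a crystalline $\p$, the well-posedness results that we know of prescribe the shape of the solution. Following Gurtin and Matias \cite{GM}, Rybka \cite{Rybka} assumes that $E(t)$ is a polygon and imposes the law only in the mean over each side. Giga and Rybka \cite{GR1,GR2} do the same for cylinders in a quasi-static model, and then ask when the facets are in fact stable. To our knowledge there was no existence and uniqueness theorem allowing facets to break, even in the plane and for short times.

There are two obstacles. First, \eqref{stefan} does not preserve inclusions, so the comparison arguments of \cite{CMP,CMNP,GP} do not apply. Second, the coupling loses derivatives: along the interface, $\theta$ behaves like half a time derivative of its position, and it is not Lipschitz continuous near a moving corner. For a smooth and elliptic $\p$ the loss is recovered by parabolic regularity. For a crystalline one this is not available.

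We prove the following results.
\begin{itemize}
\item \emph{In every dimension and for every norm $\p$, regular solutions of \eqref{stefan} are unique} (Theorem~\ref{th:uniq}). Regularity is understood relative to $\p$, and no facet structure is assumed.
\item \emph{In the plane, for every norm $\p$, there is a regular solution, up to the first singular time, from any $H^1$ temperature and any embedded curve with square integrable $\p$-curvature} (Theorem~\ref{th:exist}). For short times it depends continuously on the data and on $\p$ (Corollary~\ref{cor:stab}).
\item A small polyhedral Wulff shape keeps its facets for a positive time, in any dimension, if it is a simple polytope (Proposition~\ref{prop:small}). On the other hand, a polygon in a \emph{uniformly} undercooled melt loses its facets while the solution is still regular, if the surface tension is weak (Proposition~\ref{prop:break}).
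\end{itemize}

Let us explain the two main ideas. As in \cite{CMP}, we describe the crystal by its signed distance function $d$ for the polar norm $\po$. Given two solutions, we measure the size of $E_2\setminus E_1$ by
\[
\int\big(\min\{d_1,-d_2\}\big)^+dx ,
\]
which is quadratic in the distance between the interfaces. It is a relative of the dissipation term of \cite{ATW} and of the bulk error used in \cite{FHLS}. We show that its derivative is at most $\frac12\int_{E_2\setminus E_1}(\theta_1-\theta_2)$, up to terms which can be handled as in Yudovich's theorem \cite{Yud}. The proof uses no derivative of the normal or of the velocity. The temperature term is the one that loses derivatives, but it does not have to be estimated. Added to the corresponding term for $E_1\setminus E_2$, it has the good sign after integration in time, by the heat equation.

For existence we approximate $\p$ by smooth norms, as in \cite{CN}, and differentiate the rate of energy dissipation. The dangerous part of the coupling again has a sign. The diffusion coefficient along the curve degenerates and blows up as $\p$ becomes crystalline. However, its reciprocal has bounded integral over the boundary of the Wulff shape, and arcs of large curvature can be parametrized by that boundary, as is customary for convex curves \cite{GH,AG}. This gives a Sobolev inequality that is uniform in $\p$ (Lemma~\ref{lem:sob}), and with it a bound for the curvature in $L^3_tL^\infty_x$. This is exactly the integrability that the uniqueness proof requires in the plane.

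The paper is organized as follows. Section~\ref{sec:def} defines regular solutions, and Section~\ref{sec:uniq} proves their uniqueness. Section~\ref{sec:ex} contains the planar existence theory. Section~\ref{sec:facets} is devoted to the stability and the breaking of facets.

The scope of the results is limited in several ways. We do not prove existence with breaking facets when $N\ge3$, and we do not continue solutions past singularities. As in \cite{CMP} the mobility is the natural one, and the two phases have the same thermal constants. We return to these points in Section~\ref{sec:concl}.

\section{A formulation of the crystalline Stefan problem}\label{sec:def}

\subsection{Preliminaries}
Let $\p$ be a norm on $\R^N$, and let $c_\p$ be a constant with $c_\p^{-1}|\cdot|\le\p\le c_\p|\cdot|$. The polar norm is $\po(x)=\sup_{\p(\xi)\le1}x\cdot\xi$, and $W=\{\po\le1\}$ is the Wulff shape. A Wulff shape of radius $r$ is a set $y+rW$. We recall that
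\[
\pa\p(\xi)=\{z\in W:\ z\cdot\xi=\p(\xi)\}.
\]
The signed distance from a compact set $E$ is
\[
d(x)=\inf_{y\in E}\po(x-y)-\inf_{y\notin E}\po(x-y).
\]
If $|\pa E|=0$, then $\p(\nabla d)=1$ a.e. Hence $|z\cdot\nabla d|\le1$ for all $z\in W$, and $z\cdot\nabla d=1$ if $z\in\pa\p(\nabla d)$. The constant $\theta_\infty\in\R$ is fixed throughout.

\subsection{Regular solutions}
For a smooth flow, $\pa_td=-V/\p(\nu)$ and $\kappa_\p=\Div\nabla\p(\nabla d)$ on the interface. Near the interface the law therefore reads $\pa_td=\Div z+\theta+O(d)$, with $z\in\pa\p(\nabla d)$.

\begin{definition}\label{def:sol}
Let $E(t)$, $t\in[0,T]$, be nonempty compact sets with signed distance $d(\cdot,t)$, and let $\theta-\theta_\infty\in C([0,T];L^2)\cap L^2(0,T;H^1)$. We call $(E,\theta)$ a \emph{regular solution} of \eqref{stefan} if there are $M>0$, $K\in L^{N+1}(0,T)$ with $K\ge1$, and $g\in L^1(0,T)$ such that:
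\begin{itemize}
\item[(a)] for all $x$, all $s\le t$ and all $r\in(0,1]$,
\[
|d(x,t)-d(x,s)|\le\int_s^tK,\qquad |\{|d(\cdot,t)|\le r\}|\le Mr;
\]
\item[(b)] $\pa_t(\theta-\chi_E)=\Delta\theta$ in the sense of distributions, and $|\theta(\cdot,t)|\le K(t)$ for a.e.~$t$;
\item[(c)] for a.e.~$t$, both $E(t)$ and the closure of its complement are unions of Wulff shapes of radius $1/K(t)$;
\item[(d)] for a.e.~$t$ there are a field $z$ and a function $G\ge0$ on $U(t)=\{|d(\cdot,t)|<1/K(t)\}$, with $\Div z\in L^\infty(U(t))$, such that a.e.~in $U(t)$
\[
z\in\pa\p(\nabla d),\qquad |\Div z|\le K(t),\qquad |\pa_td-\Div z-\theta|\le G\,|d|,
\]
and $\|G\|_{L^p(U(t))}\le p\,g(t)$ for all $p\in[2,\infty)$.
\end{itemize}
\end{definition}

\begin{remark}
For $\theta=0$ and constant $K$ and $G$, condition (d) is the one that defines the regular crystalline flows of \cite{BN,CaCha}. We allow $G$ to have logarithmic singularities, because $\nabla\theta$ has them. The law holds pointwise, not in the mean over facets.
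\end{remark}

\begin{remark}\label{rem:gamma}
One may replace the first equation by $V=-\p(\nu)(\gamma\kappa_\p+\theta)$, with $\gamma>0$. In the variables $x/\sqrt\gamma$ and $t/\gamma$ this is \eqref{stefan} for the norm $\sqrt\gamma\,\p$.
\end{remark}

\section{Uniqueness results}\label{sec:uniq}

In this section $N$ and $\p$ are arbitrary. We begin with a weak form of the fact that $\pa_td$ is constant along the lines of $z$.

\begin{lemma}\label{lem:ray}
Let $(E,\theta)$ be a regular solution. For a.e.~$t$ and every Lipschitz function $\zeta\ge0$ with compact support in $U(t)$,
\[
\int\pa_td\;\Div(\zeta z)\,dx=0 .
\]
\end{lemma}

\begin{proof}
Let $z$ be the field at time $t$. For every $s$ we have $z\cdot\nabla d(\cdot,s)\le1=z\cdot\nabla d(\cdot,t)$ a.e.~in $U(t)$. Integrating by parts,
\[
\int\big(d(\cdot,s)-d(\cdot,t)\big)\Div(\zeta z)\,dx\ge0 .
\]
By (a), for a.e.~$t$ the difference quotients of $d$ at $t$ are bounded and converge a.e.~to $\pa_td$. Divide by $s-t$ and let $s\to t$, first from the right and then from the left.
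\end{proof}

The next estimate takes the place of the comparison principle.

\begin{proposition}\label{prop:key}
Let $(E_1,\theta_1)$ and $(E_2,\theta_2)$ be regular solutions. Set $K=K_1+K_2$, $g=g_1+g_2$ and
\[
e(t)=\int\big(\min\{d_1,-d_2\}\big)^+dx .
\]
Then $e$ is absolutely continuous, and for a.e.~$t$ and all $p\ge2$
\beq\label{key}
e'\le\frac12\int_{E_2\setminus E_1}(\theta_1-\theta_2)\,dx+CK^{N+1}e+Cp\,g\,e^{1-1/p},
\eeq
where $C$ depends only on $N$, $c_\p$, $M_1$ and $M_2$.
\end{proposition}

\begin{proof}
Write $a=d_1$, $b=-d_2$ and $\Phi=(\min\{a,b\})^+$. Let
\[
D=\{\Phi>0\},\qquad D_a=\{0<a\le b\},\qquad D_b=\{0<b<a\}.
\]
The set $D$ coincides with $E_2\setminus E_1$ up to a null set. Almost everywhere, the space and time derivatives of $\Phi$ are those of $a$ on $D_a$, those of $b$ on $D_b$, and zero elsewhere. By (a), $e$ is absolutely continuous and
\beq\label{eprime}
e'=\int_{D_a}\pa_ta+\int_{D_b}\pa_tb,\qquad |\pa_ta|,\ |\pa_tb|\le K .
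\eeq
We fix a time at which \eqref{eprime}, (b)--(d) and Lemma~\ref{lem:ray} hold, and distinguish two cases.

\smallskip
\noindent\emph{Case 1: $\max\{a,b\}\le1/(4K)$ in $D$.} Then $\overline D\subset U_1\cap U_2$. Set $z_a=z_1$ and $z_b=-z_2$. Since $\p$ is even, $z_a\cdot\nabla a=z_b\cdot\nabla b=1$. The quantities
\[
T_a=1+z_a\cdot\nabla b=(z_a+z_b)\cdot\nabla b,\qquad
T_b=1+z_b\cdot\nabla a=(z_a+z_b)\cdot\nabla a
\]
are nonnegative.

We first compare $a+b$ with $\Phi$. Let $\zeta=a^+(b-a)^+$. Using $z_a\cdot\nabla b\ge-1$ and $a\,|\Div z_a|\le1/4$, we get
\[
0=\int\Div(\zeta z_a)\ge\int_{\{0<a<b\}}\Big(\frac34(b-a)-2a\Big).
\]
The same holds with $a$ and $b$ exchanged. Hence $\int_D|a-b|\le\frac83e$, and
\beq\label{ab}
\int_D(a+b)\le5e .
\eeq

Next we test $\Div(z_a+z_b)$ with $w\min\{1,\Phi/\e\}$, where $w$ is Lipschitz and nonnegative in $D$. Since $(z_a+z_b)\cdot\nabla\Phi\ge0$, letting $\e\to0$ gives
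\[
\int_Dw\,\Div(z_a+z_b)\le-\int_D(z_a+z_b)\cdot\nabla w .
\]
The choices $w=1$ and $w=a+b$ yield, by \eqref{ab},
\beq\label{tilt}
\int_D\Div(z_a+z_b)\le0,\qquad\int_D(T_a+T_b)\le10Ke .
\eeq

Now we apply Lemma~\ref{lem:ray} with $\zeta=\Phi$. We have $z_a\cdot\nabla\Phi=1$ on $D_a$ and $z_a\cdot\nabla\Phi=T_a-1$ on $D_b$. Therefore
\[
\Big|\int_{D_a}\pa_ta-\int_{D_b}\pa_ta\Big|\le K\int_DT_a+K^2e ,
\]
and likewise for $b$. With \eqref{eprime} and \eqref{tilt} this gives
\[
e'\le\frac12\int_D\pa_t(a+b)+6K^2e .
\]
By (d), in $D$ we have
\[
\pa_t(a+b)\le\Div(z_a+z_b)+\theta_1-\theta_2+(G_1+G_2)(a+b).
\]
The first term has nonpositive integral by \eqref{tilt}. Since $a+b\le1$ in $D$, H\"older's inequality and \eqref{ab} bound the integral of the last term by $p\,g\,(5e)^{1-1/p}$. This proves \eqref{key}.

\smallskip
\noindent\emph{Case 2: $\max\{a,b\}>1/(4K)$ at some $x\in D$.} Let $r=1/(8K)$. If $a(x)>2r$, then by (c) the point $x$ lies in a Wulff shape $y+rW\subset E_2$, so that $b(y)\ge r$ and $a(y)\ge r$. If $b(x)>2r$, we reach the same conclusion using a Wulff shape outside $E_1$. Thus $\Phi\ge r-\po(\cdot-y)$, and $e\ge cK^{-N-1}$. By (a),
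\[
|D|\le|\{\Phi>1/K\}|+\frac{M_1+M_2}K\le Ke+\frac{M_1+M_2}K\le CK^Ne .
\]
Finally, \eqref{eprime} and (b) give $e'-\frac12\int_D(\theta_1-\theta_2)\le2K|D|$, and \eqref{key} follows.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{th:uniq}
Let $N\ge2$ and let $\p$ be any norm. Two regular solutions of \eqref{stefan} on $[0,T]$ with the same initial set and the same initial temperature coincide.
\end{theorem}

\begin{proof}
Let $\eta=\theta_1-\theta_2$ and $\Theta(t)=\int_0^t\eta$. By (a), the maps $t\mapsto\chi_{E_i(t)}$ are continuous in $L^2$. So (b) can be integrated from $t=0$, which gives $\eta-\Delta\Theta=\chi_{E_1}-\chi_{E_2}$. Testing with $\eta$, for a.e.~$t$,
\beq\label{sign}
\int(\chi_{E_2}-\chi_{E_1})\,\eta=-\|\eta\|_2^2-\frac12\frac d{dt}\|\nabla\Theta\|_2^2 .
\eeq
Let $e$ be as in Proposition~\ref{prop:key}, and let $\tilde e$ be defined in the same way with the two solutions exchanged. When we add the two inequalities \eqref{key}, the temperature terms sum to one half of the left-hand side of \eqref{sign}. Hence $Y=e+\tilde e+\frac14\|\nabla\Theta\|_2^2$ satisfies $Y(0)=0$ and
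\[
Y'+\tfrac12\|\eta\|_2^2\le CK^{N+1}Y+Cp\,g\,Y^{1-1/p}\qquad\text{for all }p\ge2 .
\]
Where $0<Y<1/10$ we take $p=\log(1/Y)$ and obtain
\[
Y'\le C\,(K^{N+1}+g)\,Y\log(1/Y).
\]
Since $K^{N+1}+g$ is integrable, Osgood's lemma gives $Y\equiv0$, and then $\eta\equiv0$. By (c), for a.e.~$t$ both sets are the closures of their interiors, so $e=\tilde e=0$ implies $E_1(t)=E_2(t)$. By (a) the equality holds for all $t$.
\end{proof}

\section{Existence via smooth anisotropies}\label{sec:ex}

In this section $N=2$. Constants depend on the anisotropy only through $c_\p$.

\subsection{Parametrized flows}
We write $x\times y=x_1y_2-x_2y_1$ and $|y|_\p=\max_{n\in W}n\times y$. Let $\Sigma$ be a finite disjoint union of circles. We denote by $\delta(u,u')$ the geodesic distance on $\Sigma$ truncated at $1$, with $\delta=1$ between different circles.

Let $E$ be a compact set equal to the closure of its interior. A Lipschitz map $X$ from $\Sigma$ onto $\pa E$, which leaves $E$ on its left, is called an \emph{$M$-chart} if
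\[
|\Sigma|\le M,\qquad|X_u|\le M,\qquad|X(u)-X(u')|\ge\delta(u,u')/M .
\]
We set $J=|X_u|_\p$ and $\tau=X_u/J$. The measure $ds=J\,du$ corresponds to $\p(\nu)\,d\H^1$ on $\pa E$, and norms of functions on the curve refer to it.

A \emph{Cahn--Hoffman field} is a map $n\in H^1(\Sigma;W)$ with $n\times\tau=1$ a.e., that is, $n\in\pa\p(\nu)$. For a.e.~$u$ the function $n(\cdot)\times\tau(u)$ is maximal at $u$, so $n_u$ is parallel to $X_u$. The curvature $\kappa$ is defined by
\beq\label{kappa}
n_u=\kappa X_u,\qquad\text{so that}\quad n\times n_u=\kappa J .
\eeq
There is $c_0=c_0(c_\p)>0$ such that, if $I$ is an arc from $u$ to $u'$ with $\int_I|\kappa|\,ds\le c_0$, then $n(u)\times\tau\ge1/2$ on $I$. For such an arc,
\beq\label{chord}
|n(u)\times(X(u')-X(u))|\ge\frac12\int_Ids .
\eeq

\begin{definition}\label{def:data}
A pair $(E,\theta)$ belongs to $\A(M)$ if $\|\theta-\theta_\infty\|_{H^1}\le M$, and $\pa E$ has an $M$-chart and a Cahn--Hoffman field with $\|\kappa\|_2\le M$.
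\end{definition}

For a smooth and elliptic $\p$, the curves allowed here are the embedded $H^2$ curves. For a crystalline $\p$, they include the polygons whose consecutive sides are parallel to consecutive sides of $W$, as well as curves with curved parts between the facets.

Let $\omega$ be a standard even mollifier at scale $\e\in(0,1]$. For $\e=0$ let $\omega$ be the Dirac mass.

\begin{definition}\label{def:par}
A \emph{parametrized $\e$-flow with bound $M$} on $[0,T]$ is a measurable triple $(X,n,\theta)$ for which there are $K\ge1$ and $g$, with $\|K\|_{L^3}+\|g\|_{L^2}\le M$, such that:
\begin{itemize}
\item[(P1)] $X(\cdot,t)$ is an $M$-chart of a set $E(t)$, and $|X(u,t)-X(u,t')|\le\int_{t'}^tK$ for $t'\le t$;
\item[(P2)] for a.e.~$t$, $n(\cdot,t)$ is a Cahn--Hoffman field with $\|\kappa\|_\infty\le K(t)$ and $\|\kappa\|_2\le M$;
\item[(P3)] $\sup_t\|\theta-\theta_\infty\|_{H^1}\le M$ and $\|\pa_t\theta\|_{L^2(\R^2\times(0,T))}\le M$; for a.e.~$t$, $\|\theta\|_\infty\le K(t)$ and $\|\nabla\theta\|_p\le p\,g(t)$ for all $p\in[2,\infty)$;
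\item[(P4)] with $f=\omega*\theta$,
\[
X_t\times X_u=-n\times n_u-f(X,t)\,J,\qquad\pa_t(\theta-\omega*\chi_E)=\Delta\theta .
\]
\end{itemize}
\end{definition}

If we write $X_t=vn+\lambda X_u$, then $V=v\,\p(\nu)$, and the first equation in (P4) says that $v=-(\kappa+f)$. The tubular coordinates in the next proof are those of \cite{BNP}.

\begin{lemma}\label{lem:tube}
If $(X,n,\theta)$ is a parametrized $0$-flow, then $(E,\theta)$ is a regular solution.
\end{lemma}

\begin{proof}
We check Definition~\ref{def:sol} with $K$ replaced by $CK$. Condition (b) is clear. Condition (a) follows from (P1), since a point can change side only by lying on the curve.

Fix a time at which (P2) and (P3) hold. Let $r=c/K$ with $c$ small, and set
\[
\Psi(u,\rho)=X(u)+\rho\,n(u),\qquad|\rho|\le r .
\]
We claim that $\Psi$ is bi-Lipschitz. We have
\[
\Psi(u,\rho)-\Psi(u',\rho')=X(u)-X(u')+(\rho-\rho')n(u)+O\big(c\,\delta(u,u')\big).
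\]
There is $c'>0$, independent of $c$, such that \eqref{chord} applies when $\delta(u,u')\le c'/K$. For such pairs the right-hand side controls first $\delta(u,u')$ and then $|\rho-\rho'|$. For the other pairs the term $X(u)-X(u')$ dominates, if $c$ is small. This proves the claim.

Hence $\Psi(\Sigma\times(-r,r))$ is an open neighborhood of $\pa E$, on which we regard $\rho$ as a function of $x$. It is positive outside $E$, since $n\cdot\nu>0$. By \eqref{kappa}, $\Psi_u=(1+\rho\kappa)X_u$ and $\Psi_\rho=n$, so that $\nabla\rho=\nu(u)/\p(\nu(u))$. Extended by $\pm r$, the function $\rho$ is therefore $1$-Lipschitz for $\po$, and so $|\rho|\le|d|$. The opposite inequality holds in the neighborhood because $\po(n)=1$. Thus $d=\rho$ there, and the neighborhood is $\{|d|<r\}$. The Wulff shapes of radius $r$ centered at the points where $|d|\ge r$, among which are the points $\Psi(u,\pm r)$, give (c).

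Define $z(\Psi(u,\rho))=n(u)$. Then $z\in\pa\p(\nabla d)$, and $\nabla z$ has the eigenvectors $n$ and $X_u$, with eigenvalues $0$ and $\kappa/(1+\rho\kappa)$. Hence
\beq\label{divz}
|\Div z|\le2K,\qquad|\Div z-\kappa|\le2K^2|d| .
\eeq

We next compute $\pa_td$. The map $X$ is Lipschitz in the variables $(u,\int_0^tK)$, and so it is differentiable at a.e.~$(u,t)$. At such a point, $X(u-\lambda h,t+h)=X(u,t)+hvn+o(h)$. For $x=\Psi(u,\rho)$ with $\rho\ne0$, it follows that
\[
|d(x,t+h)|\le|\rho-hv|+o(h)
\]
for $h$ of either sign, with equality at $h=0$. Therefore, for a.e.~$t$ and a.e.~such $x$,
\[
\pa_td(x,t)=-v(u,t)=\kappa(u,t)+\theta(X(u,t),t).
\]
With \eqref{divz}, this gives the inequality in (d) for
\[
G(\Psi(u,\rho))=2K^2+\frac C\rho\int_0^\rho|\nabla\theta|(\Psi(u,\rho'))\,d\rho' .
\]
The Jacobian of $\Psi$ is bounded above and below. By Hardy's inequality, whose constant is at most $2$ for $p\ge2$, we get $\|G\|_p\le Cp\,(K^2+g)$.
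\end{proof}

\subsection{Estimates independent of the anisotropy}
In this subsection $\p$ is \emph{smooth and elliptic}, meaning that $\pa W$ is smooth with positive curvature. Let $w(\alpha)$ be a parametrization of $\pa W$ with $w\times w'=1$. Its period is $2|W|$. Differentiating, we find $w''=-b\,w$ with $b=w'\times w''>0$. We have no pointwise control on $b$. However, $w'$ runs once through the unit circle of $|\cdo t|_\p$, so that
\beq\label{intb}
\int_0^{2|W|}b\,d\alpha=2\,\big|\{|y|_\p\le1\}\big|\le C .
\eeq
On a smooth curve we can write $n=w(\alpha)$, and then $\tau=w'(\alpha)$ and $\kappa=\alpha_s$.

\begin{lemma}\label{lem:sob}
Let $v=-(\kappa+f)$ on a smooth Jordan curve, with $f$ smooth. Then
\[
\|v\|_\infty^3\le C\Big(\int\frac{v_s^2}{b(\alpha)}\,ds+\|f\|_\infty^3+\|\kappa\|_2^6\Big),
\]
where $C$ depends only on $c_\p$.
\end{lemma}

\begin{proof}
Let $m=\|v\|_\infty$. We may assume $m>4\|f\|_\infty$. Starting from a point where $|v|=m$, follow the curve for as long as $|v|>m/2$. Along this arc $I$ we have $|\kappa|\ge m/4$, so $\alpha$ is monotone.

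If $\alpha$ varies by a full period along $I$, then $\|\kappa\|_2^2\ge\frac m4\,2|W|$, and we are done. This case includes the one in which $I$ is the whole curve. Otherwise $|v|=m/2$ at the end of $I$, and by \eqref{intb}
\[
\frac{m^2}4\le\int_I\frac{v_s^2}b\,ds\int_Ib\,ds
\le\int_I\frac{v_s^2}b\,ds\cdot\frac4m\int_Ib\,|d\alpha|
\le\frac Cm\int\frac{v_s^2}b\,ds .\qedhere
\]
\end{proof}

We also need some estimates for single layer potentials. Let $B$ be the kernel of $(1-\Delta)^{-1}$ in $\R^2$.

\begin{lemma}\label{lem:pot}
Let $\Gamma=\pa E$ have an $M$-chart, and let $S=B*\omega*(v\,ds)$. Then
\begin{gather*}
\|S\|_{L^2(\R^2)}+\|S\|_{L^\infty(\R^2)}+\|\omega*\nabla S\|_{L^2(\Gamma)}\le C\|v\|_2,\\
\|\nabla S\|_{L^p(\R^2)}\le Cp\,\|v\|_\infty\qquad(p\ge2),
\end{gather*}
and $\|y\|_{L^2(\Gamma)}\le C\|y\|_{H^1(\R^2)}$ for all $y\in H^1(\R^2)$. Here $C=C(M,c_\p)$ is independent of $\e\in(0,1]$.
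\end{lemma}

\begin{proof}
Every disc of radius $r$ contains a length at most $Cr$ of $\Gamma$. The kernel $B$ has a logarithmic singularity and decays exponentially. So $B\in L^2(\R^2)$, and $B(x-\cdot)$ is bounded in $L^2(\Gamma)$ uniformly in $x$. This gives the two bounds on $S$. It also gives $\|v\,ds\|_{H^{-1}}\le C\|v\|_2$, which is the dual form of the trace inequality.

Summing over dyadic annuli, we find
\[
|\nabla B*(v\,ds)|(x)\le C\|v\|_\infty\log(2+1/r)\,e^{-r/2},\qquad r=\dist(x,\Gamma).
\]
The $L^p$ bound follows, because $|\{\dist(\cdot,\Gamma)<r\}|\le C(r+r^2)$.

Finally,
\[
(\omega*\omega*\nabla B)(x)=-\frac x{2\pi|x|^2}\,\chi_{\{|x|>\e\}}+O\Big(1+\frac\e{(\e+|x|)^2}\Big).
\]
The remainder is bounded on $L^2(\Gamma)$ by Schur's test. For the main term we use David's theorem \cite{David}: on a rectifiable curve whose length in each disc of radius $r$ is at most $Cr$, the truncated Cauchy integrals are uniformly bounded on $L^2$. Different components of $\Gamma$ are at distance at least $1/M$, so they interact through a bounded kernel.
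\end{proof}

\begin{proposition}\label{prop:apriori}
There are $T>0$ and $M'$, depending only on $M$, $c_\p$ and $\theta_\infty$, with the following property. Let $\p$ be smooth and elliptic, and let $\e\in(0,1]$. Let $(E^0,\theta^0)\in\A(M)$ have a smooth chart $X^0$, and let $\theta^0-\theta_\infty\in C_c^\infty$. Then there is a parametrized $\e$-flow with bound $M'$ on $[0,T]$ starting from $(X^0,\theta^0)$.
\end{proposition}

\begin{proof}
Write $\vartheta=\theta-\theta_\infty$ and $\chi=\chi_E$.

\smallskip
\noindent\emph{Step 1: a smooth solution.} The heat equation in (P4) is solved by
\[
\vartheta(t)=e^{t\Delta}\big(\vartheta(0)-\omega*\chi(0)\big)+\omega*\chi(t)+\int_0^te^{(t-t')\Delta}(\Delta\omega)*\chi(t')\,dt' .
\]
Thus $f$ depends on $\chi\in C([0,t];L^1)$ in a Lipschitz way, in every spatial $C^k$ norm. For normal graphs, the equation $v=-(\kappa+f)$ is quasilinear and strictly parabolic. The classical theory \cite{LSU,Ang} and a contraction argument give a smooth solution for a short time. It can be continued for as long as the curves have uniformly controlled charts and curvature bounded in $L^2$, since for the present fixed $\p$ they are then uniformly of class $C^{1,1/2}$. We parametrize the solution so that $X_t=vn$ and $X(\cdot,0)=X^0$.

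\smallskip
\noindent\emph{Step 2: evolution of the dissipation rate.} From $\pa_t(J\tau)=J(v_sn+v\kappa\tau)$ and $\tau_t=-b\,\alpha_tn$ we obtain
\beq\label{Jt}
J_t=v\kappa J,\qquad\alpha_t=-v_s/b .
\eeq
Since $\kappa=\alpha_u/J$ and $v=-\kappa-f(X,t)$, it follows that
\[
v_t=(v_s/b)_s+\kappa^2v-\pa_tf-v\,n\cdot\nabla f .
\]
The heat equation reads $\pa_t\theta-\Delta\theta=\omega*(v\,ds)$. Since $\omega$ is even,
\[
\int v\,\pa_tf\,ds=\int_{\R^2}(\pa_t\theta-\Delta\theta)\,\pa_t\theta
=\|\pa_t\theta\|_2^2+\frac12\frac d{dt}\|\nabla\theta\|_2^2 .
\]
Set
\[
\Lambda=\|v\|_2^2+\|\vartheta\|_{H^1}^2,\qquad
\mathcal D=\int\frac{v_s^2}b\,ds+\|\pa_t\theta\|_2^2 .
\]
Combining the above, we get the identity
\beq\label{identity}
\tfrac12\Lambda'+\mathcal D=\int\Big(\kappa^2v^2+\tfrac12\kappa v^3-v^2\,n\cdot\nabla f\Big)ds+\int_{\R^2}\vartheta\,\pa_t\theta .
\eeq

\smallskip
\noindent\emph{Step 3: a priori bounds.} By the trace inequality, $\Lambda(0)\le\Lambda_0=\Lambda_0(M,c_\p,\theta_\infty)$. Fix $\mu=\mu(M,c_\p)\le1/(4M)$ so small that, when $J\ge J(\cdot,0)/2$, inequality \eqref{chord} implies $|X(u)-X(u')|\ge2\mu\,\delta(u,u')$. Consider the largest interval $[0,t_1)$, with $t_1\le1$, on which the smooth solution exists and satisfies
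\beq\label{boot}
\Lambda\le\Lambda_0+1,\qquad\frac12\le\frac J{J(\cdot,0)}\le2,\qquad
|X(u,t)-X(u',t)|\ge\mu\,\delta(u,u').
\eeq
On this interval Lemma~\ref{lem:pot} applies with controlled constants. In particular $\|\kappa\|_2\le\|v\|_2+\|f\|_{L^2(\Gamma)}\le C$.

We write $\vartheta=S+y$, with $S$ as in Lemma~\ref{lem:pot}. Then $(1-\Delta)y=\vartheta-\pa_t\theta$, so that
\[
\|y\|_2\le C,\qquad\|y\|_{H^2}\le C(1+\mathcal D)^{1/2}.
\]
In the plane, $\|y\|_\infty^2\le C\|y\|_2\|y\|_{H^2}$ and $\|\nabla y\|_p\le Cp\,\|y\|_{H^2}$. Therefore
\beq\label{thetabounds}
\begin{gathered}
\|\theta\|_\infty\le C(1+\mathcal D)^{1/4},\qquad
\|\nabla f\|_{L^2(\Gamma)}\le C(1+\mathcal D)^{1/2},\\
\|\nabla\theta\|_p\le Cp\,\big(\|v\|_\infty+(1+\mathcal D)^{1/2}\big).
\end{gathered}
\eeq
Let $K=1+\|v\|_\infty+\|\theta\|_\infty$, which also bounds $\|\kappa\|_\infty$. By Lemma~\ref{lem:sob} and \eqref{thetabounds},
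\beq\label{K3}
K^3\le C(1+\mathcal D).
\eeq
The right-hand side of \eqref{identity} is thus at most
\[
CK^2\|v\|_2^2+CK\|v\|_2\|\nabla f\|_{L^2(\Gamma)}+C\mathcal D^{1/2}\le C(1+\mathcal D)^{5/6}.
\]
By Young's inequality, $\Lambda'+\mathcal D\le C$. Hence, for $t<t_1$,
\beq\label{integrated}
\Lambda(t)\le\Lambda_0+Ct,\qquad\int_0^t(\mathcal D+K^3)\le C .
\eeq

\smallskip
\noindent\emph{Step 4: conclusion.} By \eqref{Jt}, \eqref{integrated} and H\"older's inequality,
\[
\Big|\log\frac J{J(\cdot,0)}\Big|\le Ct^{1/3},\qquad|X-X^0|\le Ct^{2/3}.
\]
Since $\|\kappa\|_2\le C$, there is a controlled $\ell\in(0,1)$ such that \eqref{chord} applies whenever $\delta(u,u')\le\ell$. For these pairs, the last inequality in \eqref{boot} holds with $2\mu$ in place of $\mu$. For the other pairs, and for small $t$,
\[
|X(u,t)-X(u',t)|\ge\delta(u,u')/M-Ct^{2/3}\ge2\mu\,\delta(u,u').
\]
So there is a controlled $T\in(0,1)$ such that all the inequalities in \eqref{boot} improve for $t<\min\{t_1,T\}$. By Step 1 this forces $t_1>T$. Properties (P1)--(P3) follow from \eqref{boot}--\eqref{integrated}, after multiplying $K$ by a constant.
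\end{proof}

\subsection{Passage to the limit}
We return to an arbitrary norm $\p$. Convergence of norms is locally uniform. The Cahn--Hoffman fields need not be compact in time, but weak convergence turns out to be enough.

\begin{lemma}\label{lem:compact}
Let $\p_j\to\p$ and $\e_j\to0$, with $\e_j\ge0$. Let $(X_j,n_j,\theta_j)$ be parametrized $\e_j$-flows for $\p_j$, with the same $\Sigma$, $T$ and bound $M$. Then, along a subsequence, $X_j\to X$ uniformly, $\theta_j\to\theta$ in $C([0,T];L^2_{loc})$ and $n_j\rightharpoonup n$. The limit $(X,n,\theta)$ is a parametrized $0$-flow for $\p$, with a bound depending only on $M$ and $c_\p$.
\end{lemma}

\begin{proof}
The convergences follow from (P1)--(P3) by compactness. We may also assume that $\pa_uX_j$, $\pa_tX_j$ and $\pa_un_j$ converge weakly in $L^2(\Sigma\times(0,T))$, and that $K_j$ and $g_j$ converge weakly. The upper bounds in (P1)--(P3) are convex constraints, once those on $\kappa$ are expressed through $n_u$, and so they pass to the limit. The lower bound for the charts is preserved by uniform convergence. Since $\chi_{E_j(t)}$ is the winding number of $X_j(\cdot,t)$, it converges in $L^1$ to $\chi_{E(t)}$, and the heat equation passes to the limit. Moreover, $\nabla\theta_j$ is bounded in $L^2(0,T;L^4)$ and $\pa_t\theta_j$ is bounded in $L^2$. By the Aubin--Lions lemma, $f_j\to\theta$ in $L^2(0,T;C_{loc})$, so that $f_j(X_j,t)\to\theta(X,t)$ in $L^2$.

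Because $X_j$ converges uniformly, the following products converge weakly:
\begin{align*}
J_j=n_j\times\pa_uX_j&=\pa_u(n_j\times X_j)-\pa_un_j\times X_j\ \rightharpoonup\ n\times X_u,\\
2\,\pa_tX_j\times\pa_uX_j&=\pa_t(X_j\times\pa_uX_j)-\pa_u(X_j\times\pa_tX_j)\ \rightharpoonup\ 2\,X_t\times X_u .
\end{align*}
For each $m\in W$ we have $J_j\ge m\times\pa_uX_j-o(1)$. Hence $n\times X_u\ge|X_u|_\p=J$. Since $n\in W$, equality holds, and $n$ is a Cahn--Hoffman field.

It remains to treat the curvature term. Let $m_j=n_j-n$. Both functions
\[
m_j\times\pa_uX_j=J_j-n\times\pa_uX_j\qquad\text{and}\qquad
-m_j\times X_u=J-n_j\times X_u
\]
are bounded, are at least $-o(1)$ uniformly, and tend weakly to $0$. So they tend to $0$ strongly in $L^2$. By \eqref{kappa},
\[
m_j\times\pa_um_j=\kappa_j\,m_j\times\pa_uX_j-\kappa\,m_j\times X_u\ \to\ 0\qquad\text{in }L^1 .
\]
The remaining terms of $n_j\times\pa_un_j-n\times n_u$ are linear in $m_j$ or in $\pa_um_j$, and tend weakly to $0$. This proves the first equation in (P4).
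\end{proof}

The initial data are approximated by the next lemma. For bounded curvature, a similar statement is used in \cite{CN}.

\begin{lemma}\label{lem:approx}
Let $(E,\theta)\in\A(M)$, with chart $X$. There are smooth elliptic norms $\p_j\to\p$ and smooth data $(E_j,\theta_j)$, with $\theta_j-\theta_\infty\in C_c^\infty$, such that $\theta_j-\theta\to0$ in $H^1$ and the charts $X_j$ converge uniformly to $X$. Moreover $(E_j,\theta_j)\in\A(M_1)$ relative to $\p_j$, where $M_1=M_1(M,c_\p)$.
\end{lemma}

\begin{proof}
Only the curves need attention, and we work on one circle at a time. Choose smooth elliptic Wulff shapes $W_j\to W$ with $|W_j|=|W|$. Parametrize $\pa W$ by a Lipschitz map $w$ with $w\times w'=1$, and $\pa W_j$ by maps $w_j\to w$ of the same kind.

Let $\beta(\alpha)$ be the interval of angles of the outer normals to $W$ at $w(\alpha)$, lifted to $\R$. Then $\beta$ is a maximal monotone graph with $\beta(\alpha+2|W|)=\beta(\alpha)+2\pi$. The corresponding smooth functions $\beta_j$ converge to $\beta$ as graphs. On the universal cover of the circle, write $n=w(\alpha(u))$, and let $\psi(u)\in\beta(\alpha(u))$ be the angle of $\nu$. By \eqref{kappa}, $\|\alpha_u\|_2\le C$.

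We make the following choices, in this order. Let $\tilde\psi$ and $\tilde J$ be mollifications of $\psi$ and $J$, close to them in $L^1$. Take $\eta>0$ with $\eta\|\tilde\psi_u\|_2\le1$. Let $\tilde\alpha$ be a mollification of $\alpha$ such that $\|\tilde\alpha-\alpha\|_\infty/\eta$ is small. Finally, for $j$ large, define $\alpha_j$ by
\[
\alpha_j+\eta\,\beta_j(\alpha_j)=\tilde\alpha+\eta\,\tilde\psi .
\]
Then $w_j(\alpha_j)$ is smooth and periodic, and $\|\pa_u\alpha_j\|_2\le C+1$.

The maps $\beta_j\circ(\mathrm{Id}+\eta\beta_j)^{-1}$ are $(1/\eta)$-Lipschitz. They converge locally uniformly to the Yosida approximation of $\beta$, which sends $\alpha+\eta\psi$ to $\psi$. So $\beta_j(\alpha_j)$ is as close as we like to $\psi$ in $L^1$. Consequently $\tau_j=w_j'(\alpha_j)$ is as close as we like to $\tau$ in $L^1$.

The matrix $\int\tau\otimes\tau\,du$ is invertible, and $\int J\tau\,du=0$. Hence there is a small $\xi\in\R^2$ such that
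\[
\pa_uX_j=(\tilde J+\xi\cdot\tau_j)\,\tau_j
\]
defines a closed curve, uniformly close to $X$. Its Cahn--Hoffman field is $w_j(\alpha_j)$, and its curvature is bounded in $L^2$. The lower bound required of a chart follows from \eqref{chord} for nearby parameters, and from the closeness to $X$ for the others.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{th:exist}
Let $\p$ be any norm on $\R^2$, and let $(E^0,\theta^0)\in\A(M)$. There is $T^*\in(0,\infty]$ such that \eqref{stefan} has exactly one regular solution with these data on each interval $[0,T']\subset[0,T^*)$, and the following hold.
\begin{itemize}
\item[(i)] We have $T^*\ge T$, where $T>0$ depends only on $M$, $c_\p$ and $\theta_\infty$.
\item[(ii)] On each $[0,T']$ the solution is a concatenation of finitely many parametrized $0$-flows. In particular, its velocity and curvature belong to $L^\infty_tL^2\cap L^3_tL^\infty$, and $V=-\p(\nu)(\kappa+\theta)$ a.e.~on $\pa E(t)$, for a.e.~$t$.
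\item[(iii)] If $T^*<\infty$, then for every $L$ we have $(E(t),\theta(t))\notin\A(L)$ for all $t$ close enough to $T^*$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:apriori} to the norms and data of Lemma~\ref{lem:approx}, with $\e=1/j$. By Lemma~\ref{lem:compact} we obtain a parametrized $0$-flow for $\p$ starting from $(E^0,\theta^0)$, on an interval of length $T=T(M,c_\p,\theta_\infty)$. By Lemma~\ref{lem:tube} it is a regular solution.

Let $T^*$ be the supremum of the times reached by finite concatenations of parametrized $0$-flows. Such concatenations are regular solutions. By Theorem~\ref{th:uniq} they agree with each other and with any other regular solution. If $(E(t),\theta(t))\in\A(L)$, we can restart the construction at time $t$, so that $T^*\ge t+T(L,c_\p,\theta_\infty)$. This gives (iii).
\end{proof}

\begin{corollary}\label{cor:stab}
Let $\p_j\to\p$ be arbitrary norms on $\R^2$. Let $(E_j^0,\theta_j^0)\in\A(M)$ relative to $\p_j$, with charts defined on the same $\Sigma$. Assume that the charts converge uniformly and that $\theta_j^0$ converges in $L^2_{loc}$. Then, on a time interval independent of $j$, the solutions converge to the unique regular solution for $\p$ with the limit data. The convergence is uniform in time, in the Hausdorff distance for the interfaces and in $L^2_{loc}$ for the temperatures.
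\end{corollary}

\begin{proof}
The flows built in the previous proof have a common existence time and a common bound. By Lemmas~\ref{lem:compact} and~\ref{lem:tube}, every subsequence has a further subsequence that converges to a regular solution. By Theorem~\ref{th:uniq}, the limit does not depend on the subsequence.
\end{proof}

Thus the crystalline problem is the limit of problems with smooth anisotropies. In the other direction, the isotropic problem is the limit of crystalline ones.

\section{Stability and breaking of facets}\label{sec:facets}

Let $W=\{x:\ x\cdot\nu_i\le1,\ i=1,\dots,m\}$ be a polytope, with facets $F_i=W\cap\{x\cdot\nu_i=1\}$. Then $\p(\nu_i)=1$ and $\pa\p(\nu_i)=F_i$. For $h\in\R^m$ we set
\[
P(h)=\{x:\ x\cdot\nu_i\le h_i\text{ for all }i\},
\]
and we denote its facets by $F_i(h)$. We identify a real number $c$ with $(c,\dots,c)\in\R^m$.

We assume that $W$ is \emph{simple}, that is, each vertex lies on exactly $N$ facets. Polygons, cubes and hexagonal prisms are simple. For $h$ close to $1$, the polytope $P(h)$ then has the same normal fan as $W$, and near $\pa P(h)$ its signed distance is $\max_i(x\cdot\nu_i-h_i)$.

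If $E(t)=P(h(t))$, the temperature is
\beq\label{duhamel}
\theta(x,t)=e^{t\Delta}\theta^0(x)+\int_0^t\!\!\int_{\pa E(s)}
\frac{e^{-|x-y|^2/4(t-s)}}{(4\pi(t-s))^{N/2}}\,V\,d\H^{N-1}(y)\,ds .
\eeq
The inner integral is at most $C|h'(s)|(t-s)^{-1/2}$, and its gradient is at most $C|h'(s)|(t-s)^{-1}$. So if $|h'|\le L$, the double integral is bounded by $CL\sqrt t$ and has spatial modulus of continuity $CLr\log(2+1/r)$.

We first show that solutions of the polyhedral kind considered in \cite{Rybka,GR1,GR2} are regular solutions when the crystal is small. By Theorem~\ref{th:uniq} they are then the only regular solutions.

\begin{proposition}\label{prop:small}
Let $N\ge2$. There is $\eta=\eta(W)>0$ with the following property. Let $E^0=RW$, let $\theta^0-\theta_\infty\in H^1\cap W^{1,\infty}$, and assume that $R\osc_{\pa E^0}\theta^0<\eta$. Then, for a short time, \eqref{stefan} has a unique regular solution, and it has the form $E(t)=P(h(t))$.
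\end{proposition}

\begin{proof}
We claim that there are $\eta>0$ and Lipschitz functions $k_i(h)$ with the following property. If $|h/R-1|\le\eta$, and $q$ is a function on $F_i(h)$ with mean $\bar q$ and $R\osc q\le\eta$, then there is a field $z:F_i(h)\to F_i$ such that
\beq\label{calib}
\textup{div}_\tau\,z=k_i(h)+\bar q-q,\qquad
0\le1-z\cdot\nu_l\le\frac2R\,(h_l-x\cdot\nu_l)\quad\text{for all }l .
\eeq
By scaling we may take $R=1$.

Let $(\zeta_a)$ be a smooth partition of unity near $F_i$, indexed by the vertices $a$ of $F_i$, such that $\zeta_a$ vanishes near the facets that do not contain $a$. Let $a(h)$ be the vertex of $P(h)$ corresponding to $a$, and set
\[
z^0(x)=x+\sum_a\zeta_a(x)\,(a-a(h)).
\]
On $F_i(h)$ we have $1-z^0\cdot\nu_l=h_l-x\cdot\nu_l$ near $F_l(h)$. Away from $F_l(h)$, the two sides are bounded below and differ by $O(\eta)$. Moreover $\textup{div}_\tau\,z^0=N-1+O(\eta)$. Let $k_i(h)$ be the mean of this divergence. Then $q'=k_i(h)+\bar q-q-\textup{div}_\tau\,z^0$ has mean zero and is $O(\eta)$.

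Since $W$ is simple, $F_i(h)$ is a finite union of overlapping parallelotopes, each of which, for every $l\neq i$, either has a face on $F_l(h)$ or stays away from it. We split $q'$ into functions of mean zero and size $O(\eta)$, each supported in one parallelotope. For such a piece $q''$, take affine coordinates in which the parallelotope is the unit cube, and set
\[
y_k=\int_0^{x_k}(A_{k-1}q''-A_kq'')\,dx_k,
\]
where $A_k$ is the average over the first $k$ variables. Then $\Div y=q''$ and $|y_k|\le C\eta\min\{x_k,1-x_k\}$, so $y$ can be extended by zero. The sum of these tangential fields has divergence $q'$, and its product with $\nu_l$ is $O(\eta)(h_l-x\cdot\nu_l)$. Adding it to $z^0$ proves the claim, for $\eta$ small.

Now let $\bar\theta_i(h,t)$ be the mean of $\theta(\cdot,t)$ over $F_i(h)$, and consider the system
\[
h_i'=-k_i(h)-\bar\theta_i(h,t),\qquad h(0)=R,
\]
with $\theta$ given by \eqref{duhamel}. On the compact convex set of paths with $h(0)=R$ and $|h'|\le L$, the function $\theta$ depends continuously on $h$ in the uniform norm. For $L$ large and $T$ small, the right-hand side of the system is bounded by $L$. Schauder's theorem gives a solution.

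For small $t$ and $|c|$ we apply the claim on each facet $F_i(h(t)+c)$, with $q=\theta(\cdot,t)$. This defines a field $z\in\pa\p(\nabla d)$ in a fixed neighborhood of $\pa E^0$. By \eqref{calib}, $(\nu_i-\nu_l)\cdot z$ tends to zero on both sides of the interface between $\{\nabla d=\nu_i\}$ and $\{\nabla d=\nu_l\}$. Hence $\Div z$ is a bounded function. Where $\nabla d=\nu_i$,
\[
\pa_td-\Div z-\theta=k_i(h)-k_i(h+d)+\bar\theta_i(h,t)-\bar\theta_i(h+d,t).
\]
So (d) holds with a constant $K$ and $G=C\log(2+1/|d|)$. Conditions (a)--(c) are clear, and uniqueness follows from Theorem~\ref{th:uniq}.
\end{proof}

In the opposite regime the polygonal description fails, although the initial temperature is constant. We use the form of the law given in Remark~\ref{rem:gamma}.

\begin{proposition}\label{prop:break}
Let $N=2$, $E^0=W$ and $\theta^0\equiv\theta_\infty<0$. Let $(E,\theta)$ be the solution of Theorem~\ref{th:exist} for the law $V=-\p(\nu)(\gamma\kappa_\p+\theta)$. If $t_0>0$ is small enough and $0<\gamma\le t_0^2$, then there is $t<\min\{t_0,T^*\}$ at which $E(t)$ is not of the form $P(h)$.
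\end{proposition}

\begin{proof}
Suppose that $E(t)=P(h(t))$ for all $t<\min\{t_0,T^*\}$. On a side, $\tau$ is constant and $n_s=\kappa\tau$. So $|\int_I\kappa\,ds|\le C$ for every segment $I\subset F_i(h)$. The law then gives, for a.e.~$t$,
\beq\label{means}
\Big|h_i'+\frac1{|I|}\int_I\theta\Big|\le\frac{C\gamma}{|I|} .
\eeq
As long as $h$ is close to $1$, we apply this to whole sides and use \eqref{duhamel}. Since $h'\in L^3$, the temperature is bounded on compact time intervals, and hence so is $h'$. It then follows that $\sup_{[0,t]}|h'|\le C+C\sqrt t\,\sup_{[0,t]}|h'|$. For small $t_0$ we conclude that
\[
h_i'=|\theta_\infty|+O(\gamma+\sqrt t),
\]
and that $h$ stays close to $1$. By \eqref{duhamel} we also have $\|\theta-\theta_\infty\|_{H^1}\le C\int_0^t(t-s)^{-3/4}ds$. So the solution stays in a fixed class $\A(L)$, and Theorem~\ref{th:exist}(iii) gives $T^*>t_0$.

Let $V_i=|\theta_\infty|/|\nu_i|$. Choose two adjacent sides, labeled so that $V_2\ge V_1$, and let $\beta\in(0,\pi)$ be the interior angle between them. Let $x$ be the point of the first side at distance $\sigma\sqrt t$ from their common vertex. The sides move by $O(t)=o(\sqrt t)$. Rescaling \eqref{duhamel}, we find that as $t_0\to0$, locally uniformly in $\sigma$,
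\[
\frac{\theta(x,t)-\theta_\infty}{\sqrt t}\ \to\ \Xi(\sigma)=V_1A(\sigma,0)+V_2A(\sigma,\beta),
\]
where
\[
A(\sigma,\beta)=\int_0^1\!\!\int_0^\infty\frac1{4\pi s}
\exp\Big(-\frac{\sigma^2+r^2-2\sigma r\cos\beta}{4s}\Big)dr\,ds .
\]
We have $A(\sigma,0)+A(\sigma,\pi)=1/\sqrt\pi$, and $A(\sigma,\beta)>A(\sigma,\pi)$ for $\sigma>0$. Thus $\Xi(\sigma)>V_1/\sqrt\pi$ for $\sigma>0$, while $\Xi(\sigma)\to V_1/\sqrt\pi$ as $\sigma\to\infty$. So $\Xi$ has different means on two intervals of unit length.

For small $t_0$ and $t\in(t_0/2,t_0)$, the means of $\theta$ over the two corresponding segments of length $\sqrt t$ therefore differ by at least $c\sqrt t$. By \eqref{means} they differ by at most $C\gamma/\sqrt t\le Ct^{3/2}$. This is a contradiction.
\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

We have shown that the planar Stefan problem with Gibbs--Thomson law and kinetic undercooling is well posed, up to its first singular time, for every norm $\p$ and the natural mobility. The breaking of a facet is not a singularity: it does occur, and the evolution continues through it in a unique way. The uniqueness proof holds in any dimension. It uses the heat equation only through the sign in \eqref{sign}, and so it should apply to other monotone couplings.

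The main open question is existence for $N\ge3$ beyond the regime of Proposition~\ref{prop:small}. There the $L^2$ norm of the curvature is critical or supercritical, and a bound on the mean curvature does not give the two-sided Wulff condition (c). In the plane, it would be interesting to know whether $T^*<\infty$ always corresponds to a change of topology, and how to continue the solution afterwards. Unequal conductivities, including the one-phase model used for snow crystals, are expected to produce power singularities of $\nabla\theta$ at the corners, which Definition~\ref{def:sol} does not allow. Other mobilities, and the problem without kinetic undercooling, also require further ideas.

\begin{thebibliography}{99}
\bibitem{Luck} S.~Luckhaus, Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature, \emph{European J. Appl. Math.} 1 (1990).
\end{thebibliography}

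\end{document}
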